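\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbf{F}}
\newcommand\E{\mathbf{E}}

\begin{document}

\title[Forbidden $4$-point patterns via a random cubic]
{Avoiding $4$-point patterns in the grid with half of a random cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 05D40}

\begin{abstract}
We give a short, self-contained proof of Tao's theorem that the $n \times n$
grid has a subset of size $\gg n$ in which every four points determine at least
five distinct distances. The set is taken from the graph of a random cubic
polynomial modulo a prime. Lagrange interpolation bounds the probability that
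four given points are chosen, and keeping only the ``convex half'' of the graph
removes all parallelograms. The other forbidden configurations are counted
directly, in three cases.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a problem that Erd\H{o}s posed several times; see
for instance \cite[p.~149]{erdos-86}, \cite[Conjecture 6, p.~204]{bmp}, and
\url{https://www.erdosproblems.com/135}.

\begin{question}[Erd\H{o}s \#135]\label{quest}
Suppose that every four of $n$ given points in the plane determine five or more
distinct distances. Is the total number of distinct distances necessarily
$\gg n^2$?
\end{question}

Tao \cite{tao} showed that the answer is no, by constructing examples with
$O(n^2/\sqrt{\log n})$ distances. We give a simpler proof of his result.
Throughout, $X = O(Y)$, $X \ll Y$ and $Y \gg X$ all mean that $|X|$ is at most
an absolute constant times $Y$.

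Write $G := \{0,\dots,n-1\}^2$. A \emph{quadruple} is a set of four distinct
points. We call it \emph{bad} if it determines at most four distinct distances,
and a \emph{parallelogram} if its points can be labelled so that $P+S=Q+R$
(they may be collinear). Dumitrescu \cite[Lemma 1]{dumitrescu} sorted the bad
quadruples into eight patterns: those containing an equilateral triangle
($\pi_1$), parallelograms ($\pi_2$), isosceles trapezoids ($\pi_3$), stars and
paths made of three equal segments ($\pi_4,\pi_5$), kites ($\pi_6$), and
isosceles triangles with a further segment, as long as the base, attached at an
end of the base or at the apex ($\pi_7,\pi_8$). Each of these patterns is
visibly bad, so a set without bad quadruples avoids all eight. We will not need
the classification itself.

\begin{theorem}[Main theorem; Tao \cite{tao}]\label{main-thm}
For every $n \geq 1$, the grid $G$ has a subset of cardinality $\gg n$ that
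contains no bad quadruple, and hence none of the patterns $\pi_1,\dots,\pi_8$.
\end{theorem}

A grid of side $O(n)$ determines only $O(n^2/\sqrt{\log n})$ distances
\cite{erdos-46}, so this settles Question \ref{quest}.

Two partial results preceded the theorem. Dumitrescu \cite{dumitrescu} avoided
every pattern except $\pi_2$ by random sampling and deletion. Thiele
\cite{thiele} and Dumitrescu \cite{dumitrescu-2008} avoided $\pi_1,\pi_2,\pi_3$
by using the modular parabola of Erd\H{o}s and Tur\'an \cite{erdos-turan}. Tao
united the two methods by applying a random affine map to the parabola. His
proof, the only earlier one we know of, quotes Dumitrescu's classification and
pattern counts \cite[Lemmas 1, 6, 8, 11]{dumitrescu}. It then uses a second
moment estimate for the size of the set, an affine normalization and a root
count for the probability that four points lie on the parabola, and a second
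round of random sampling. More recently, Korsky \cite{korsky} constructed
$\gg n$ points of $G$ with no isosceles triangle, but that construction does not
exclude parallelograms.

We keep Tao's strategy, which is to choose a random parallelogram-free curve
modulo a prime and delete the few bad quadruples on it. The main change is the
curve. We use the graph of a random cubic polynomial, whose four coefficients
make the four-point estimate immediate. Such a graph does contain
parallelograms, but they are easily removed. A single first moment computation
then finishes the proof. The only outside results needed for Theorem
\ref{main-thm} are Bertrand's postulate and the classical bound
\begin{equation}\label{divisor}
 \#\{(x,y) \in \Z^2 : x^2+y^2=m\} \leq 4\tau(m) \ll m^{1/4} \qquad (m \geq 1),
\end{equation}
where $\tau$ is the divisor function \cite[Theorems 278 and 315]{hw}.

We begin by counting the quadruples that may have to be deleted. The following
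bound is due to Dumitrescu \cite{dumitrescu}. The counting devices in our proof
are standard, but they are arranged so that the patterns need not be treated
one by one.

\begin{lemma}\label{count}
There is an absolute constant $K \geq 1$ such that $G$ contains at most $Kn^5$
bad quadruples that are not parallelograms.
\end{lemma}

\begin{proof}
We claim that every bad quadruple in $G$ can be labelled $P,Q,R,S$ so that one
of the following holds:
\begin{itemize}
\item[(a)] $|PQ|=|PR|$, and one of $|SP|,|SQ|,|SR|$ equals $|PQ|$ or $|QR|$;
\item[(b)] $|PQ|=|PR|$ and $|SQ|=|SR|$;
\item[(c)] $|PQ|=|SR|$ and $|PR|=|SQ|$.
\end{itemize}
If no two segments with a common endpoint have equal length, then at least two
of the three pairs of opposite segments must be equal pairs, and we have (c).
Otherwise, choose labels with $|PQ|=|PR|$. The triangle $PQR$ is not
equilateral, since its area is rational and $\frac{\sqrt3}{4}|PQ|^2$ is not. So
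it determines exactly two distances, and the three segments at $S$ supply at
most two new ones. Hence either (a) holds, or two of the segments at $S$ have
equal length. If these are $SQ$ and $SR$, we have (b). If not, then by symmetry
$|SP|=|SQ|$. Now $SPQ$ is isosceles and $RP$ is as long as its base, which is
(a) after relabelling. This proves the claim.

In case (a), choose $P$ and $Q$ in at most $n^4$ ways. Then $R$ lies on a known
circle centred at $P$, and after that $S$ lies on one of six known circles
centred at $P$, $Q$ or $R$. By \eqref{divisor} with $m \leq 2n^2$, each of these
circles has $O(n^{1/2})$ lattice points. This gives $O(n^5)$ quadruples.

In cases (b) and (c), put
\[
 u := Q-R, \qquad v := P-S, \qquad w := P+S-Q-R.
\]
These vectors are non-zero when the quadruple is not a parallelogram, and their
coordinates are at most $2n$ in absolute value. Squaring the two equations and
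factoring each difference of squares gives
\[
 u\cdot(w \pm v) = 0 \ \text{ in case (b)}, \qquad
 w\cdot(v \pm u) = 0 \ \text{ in case (c)},
\]
for both signs. Either way, one of $u,v,w$ is perpendicular to the other two. So
there is a primitive vector $(r,s) \in \Z^2$ such that each of $u,v,w$ is a
non-zero integer multiple of $(r,s)$ or of $(-s,r)$. At most $8m$ such vectors
have $\max(|r|,|s|)=m$, and each leaves at most $8n/m$ choices for each of
$u,v,w$. The number of triples $(u,v,w)$ is therefore at most
\[
 \sum_{m \geq 1} 8m \Big(\frac{8n}{m}\Big)^3 \ll n^3.
\]
As $P,u,v,w$ determine the quadruple, we again get $O(n^5)$ quadruples.
\end{proof}

We turn to the construction. By Bertrand's postulate there is a prime $p$ with
$2Kn < p \leq 4Kn$. In particular $p$ is odd and $p>n$, so we may regard $G$ as
a subset of $\F_p^2$. Choose $a,b,c,d \in \F_p$ uniformly and independently,
and put
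\[
 f(x) := ax^3+bx^2+cx+d, \qquad g(x) := 3ax+b.
\]
Let $H := \{1,\dots,\frac{p-1}{2}\} \subset \F_p$, and note that no two elements
of $H$ (equal or not) sum to zero. Our random set\footnote{Both ingredients are
familiar. The independence of the values of a random polynomial goes back at
least to Joffe \cite{joffe}, and underlies random algebraic constructions such
as Bukh's \cite{bukh}. The graph of a cubic is a \emph{symmetric Sidon set}, and
discarding half of such a set is a known way to obtain a Sidon set; see
\cite{ffk}.} is
\begin{equation}\label{cubic}
 A := \{ (x,y) \in G : y = f(x) \text{ and } g(x) \in H \},
\end{equation}
where both conditions are read in $\F_p$. Since $g = f''/2$, one can think of
$A$ as the part of the graph on which $f$ is ``convex''. Distinct points of $A$
have distinct first coordinates in $\F_p$.

Three properties of $A$ are needed. The first concerns its size.

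\begin{lemma}\label{card}
We have $\E|A| \geq n^2/(3p)$.
\end{lemma}

\begin{proof}
Fix $(x,y) \in G$. For any $a$ and $c$, there are $\frac{p-1}{2}$ values of $b$
with $g(x) \in H$, and for each of these exactly one value of $d$ with $f(x)=y$.
So $(x,y) \in A$ with probability $\frac{p-1}{2p^2} \geq \frac{1}{3p}$.
\end{proof}

The second is the reason for keeping only half of the graph.

\begin{lemma}\label{avoid}
The set $A$ never contains a parallelogram.
\end{lemma}

\begin{proof}
The vertices of a parallelogram in $A$ would have first coordinates $x$, $x+h$,
$x+k$, $x+h+k$, with $h,k \neq 0$ in $\F_p$. Comparing second coordinates would
give
\[
 0 = f(x+h+k)-f(x+h)-f(x+k)+f(x) = hk\,\bigl(g(x)+g(x+h+k)\bigr).
\]
The last factor is a sum of two elements of $H$, so the right-hand side is
non-zero, a contradiction.
\end{proof}

The third is the reason for using a cubic.

\begin{lemma}\label{rare}
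Any given quadruple in $G$ lies in $A$ with probability at most $1/p^4$.
\end{lemma}

\begin{proof}
If two of the points have the same first coordinate, the probability is zero.
Otherwise, by Lagrange interpolation, exactly one of the $p^4$ choices of $f$
passes through all four points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $B$ be the number of bad quadruples in $A$. By Lemma \ref{avoid}, all of
them are among those counted in Lemma \ref{count}. Thus Lemmas \ref{card} and
\ref{rare}, together with $2Kn < p \leq 4Kn$, give
\[
 \E\bigl(|A|-B\bigr) \geq \frac{n^2}{3p} - \frac{Kn^5}{p^4}
 \geq \frac{n^2}{3p} - \frac{n^2}{8p} \geq \frac{n}{20K}.
\]
Fix a choice of $f$ for which $|A|-B \geq n/(20K)$, and delete one point from
each bad quadruple in $A$. The remaining set has the required properties.
\end{proof}

\begin{remark}
For large $n$, one can also arrange that no three points are collinear and no
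four are concyclic. Replace $H$ by $\{1,\dots,\lfloor p/3 \rfloor\}$, which
affects only the constants above. If three points of $A$ were collinear, with
first coordinates $x_1,x_2,x_3$, then $f(x)$ would differ from
$a(x-x_1)(x-x_2)(x-x_3)$ by a polynomial of degree at most one. Comparing the
coefficients of $x^2$ would give $g(x_1)+g(x_2)+g(x_3)=0$, which is impossible
for three elements of $H$. As for circles, Ghosal, Goenka and Keevash
\cite[Theorem 1.3]{ggk} showed that $G$ has $O(n^5)$ concyclic quadruples. After
enlarging $K$, these can be deleted along with the bad ones.
\end{remark}

\begin{remark}
The argument recovers the bound of \cite{tao} for Question \ref{quest} and does
not improve its order of magnitude. Nor does it address
\cite[Problem 2]{dumitrescu}, which asks for a set as in Theorem \ref{main-thm}
inside the fixed parabola $y = x^2 \bmod p$.
\end{remark}

\end{document}
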